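# A degree count characterizes groups of Heisenberg type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tyson proved that a step two Carnot group is of Heisenberg type if its Kaplan gauge $N$ satisfies $|\nabla N|^2=|x|^2/N^2$, or if $N^{2-Q}$ is harmonic. We prove this by computing one gradient and comparing the degrees of two polynomials. We also give short proofs of the accompanying stability estimates, and of the fact that the H-type deviation vanishes exactly when some vertical metric is of Heisenberg type.

## 1. Statements and earlier work

### Notation

A step two Carnot group is a space $G=V\oplus Z$ with product
$$(x,t)(x',t')=\bigl(x+x',\ t+t'+\tfrac12[x,x']\bigr).$$
Here $V$ is a Euclidean space, and $[\cdot,\cdot]:V\times V\to Z$ is a skew-symmetric bilinear map whose values span $Z\ne0$. Put $m=\dim V$, $k=\dim Z$ and $Q=m+2k$. For an orthonormal basis $e_1,\dots,e_m$ of $V$, set
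$$X_if(x,t)=\frac{d}{ds}\Big|_{s=0}f\bigl(x+se_i,\ t+\tfrac s2[x,e_i]\bigr),\qquad \nabla f=\sum_i(X_if)e_i,\qquad \mathcal L=\sum_iX_i^2 .$$

A *vertical metric* is an inner product $g$ on $Z$. It determines skew-symmetric maps $J_t$ of $V$, and the Kaplan gauge $N$, by
$$\langle J_tx,y\rangle=g(t,[x,y]),\qquad N=(|x|^4+16|t|^2)^{1/4}.$$
The pair $(G,g)$ is *of H-type* if $|J_tx|=|t||x|$ for all $x,t$. Equivalently, $J_t^2=-|t|^2I$ for all $t$. Tyson's *H-type deviation* is
$$\delta(G)=\inf_g\delta(G,g),\qquad \delta(G,g)=\frac1{\sqrt m}\max_{|t|=1}\|J_t^2+I\|_{HS}.$$

### The theorems

The main result of [T] (Theorems 1.4 and 1.5 there) is that each of (ii) and (iii) below implies (i).

**Theorem 1.** *For every step two Carnot group $G$ and vertical metric $g$, the following are equivalent:*

- (i) *$(G,g)$ is of H-type;*
- (ii) *$|\nabla N|^2=|x|^2/N^2$ on $G\setminus\{0\}$;*
- (iii) *$\mathcal L(N^{2-Q})=0$ on $G\setminus\{0\}$.*

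For the quantitative form, define on $G\setminus\{0\}$
$$E=|\nabla N|^2-\frac{|x|^2}{N^2},\qquad R=\frac{N^Q\mathcal L(N^{2-Q})}{Q^2-4}=-\frac{N\mathcal LN-(Q-1)|\nabla N|^2}{Q+2}.$$

**Theorem 2.** *For every vertical metric $g$,*
$$\frac{2}{3\sqrt3}\,\delta(G,g)\le\sup|E|\le\frac{2\sqrt m}{3\sqrt3}\,\delta(G,g),$$
$$\frac14\,\delta(G,g)\le\sup|R|\le\frac{3\sqrt m}2\,\delta(G,g).$$
*Hence $\inf_g\sup|E|$ and $\inf_g\sup|R|$ satisfy the same bounds with $\delta(G)$ in place of $\delta(G,g)$.*

This contains Propositions 4.6–4.8 and Corollary 4.9 of [T].

For $\lambda\in Z^*$, define a skew-symmetric map $A_\lambda$ of $V$ by $\langle A_\lambda x,y\rangle=\lambda([x,y])$. No vertical metric is involved. Since brackets span $Z$, we have $A_\lambda\neq0$ for $\lambda\ne0$.

**Theorem 3.** *The infimum defining $\delta(G)$ is attained, and*
$$\delta(G)^2=1-\frac1K,\qquad\text{where}\quad K=\max_{\lambda\ne0}\frac{m\operatorname{tr}A_\lambda^4}{(\operatorname{tr}A_\lambda^2)^2}.$$
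*In particular, $\delta(G)=0$ if and only if $(G,g)$ is of H-type for some $g$.*

The last sentence is Proposition 3.2 of [T]. The polarizability conjecture and the related computation in [T, §5] are a separate matter and are not treated here.

### Previously known proofs

The implications from (i) go back to Kaplan [K], and to Folland [F] for the Heisenberg group. The only proof of the converses that I know is Tyson's. For (iii) $\Rightarrow$ (i) it has four steps:

1. Compute $\mathcal LN$ explicitly, obtaining two competing error terms.
2. Choose a unit $t$ maximizing $\|J_t^2+I\|_{op}$, and an extremal eigenvector of this operator.
3. Optimize the length of the eigenvector so that one error term dominates the other. This gives $\delta(G)=0$.
4. Pass from $\delta(G)=0$ to an H-type structure by a compactness argument on vertical metrics.

Step 4 can be bypassed by keeping the metric fixed, but steps 1–3 are the substance of that proof. Nalon and Tyson [NT] later clarified why the limiting form in step 4 is nondegenerate, and proved that the infimum defining $\delta(G)$ is always attained.

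### What is new

- **The proof of (iii) $\Rightarrow$ (i) uses none of the four steps.** It never computes $\mathcal LN$ or $\mathcal L(N^4)$, and it contains no estimate. Section 5 shows that the same argument handles the $p$-Laplace and Yamabe equations.
- **The lower bound for $R$ comes from evaluating a cubic at two points.** The resulting constant $1/4$ is independent of the dimensions and is sharp for fixed metrics.
- **Compactness of metrics is replaced by an explicit optimal metric.** It is a multiple of the trace metric used in [NT, §3]. Attainment itself is due to [NT]. I have not seen the closed formula stated.

The derivative formulas (1), (3), (4) and (5) below are not new (see [GT] and [T, §4]), and (ii) $\Rightarrow$ (i) is simply read off from (3). All of them are derived here, and no cited result is used in any proof.

## 2. Proof of the main theorem

Consider the polynomials
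$$a=N^4=|x|^4+16|t|^2,\qquad D(x,t)=|J_tx|^2-|t|^2|x|^2 .$$
Condition (i) says that $D=0$.

The definition of $X_i$ gives $\nabla a=4|x|^2x+16J_tx$. Since $J_tx\perp x$,
$$|\nabla a|^2=16|x|^2a+256D. \tag{1}$$

**(iii) $\Rightarrow$ (i).** Put $\gamma=(2-Q)/4<0$. By the chain rule,
$$\mathcal L(a^\gamma)=\gamma a^{\gamma-2}\bigl(a\,\mathcal La-(1-\gamma)|\nabla a|^2\bigr). \tag{2}$$
The fields $X_i$ have polynomial coefficients, so $\mathcal La$ is a polynomial. Thus (iii) implies that $a$ divides $|\nabla a|^2$. By (1), $a$ divides $D$. But $a$ has degree four in $x$, and $D$ has degree at most two in $x$. Hence $D=0$. ∎

**(ii) $\Leftrightarrow$ (i).** Since $\nabla a=4N^3\nabla N$, dividing (1) by $16N^6$ gives
$$E=16D/N^6. \tag{3}$$
So $E=0$ if and only if $D=0$. ∎

This proves both of Tyson's main theorems. Kaplan's implication (i) $\Rightarrow$ (iii) is the case $D=0$ of formula (5) below.

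The argument needs (ii) or (iii) only on a nonempty open set, because a polynomial identity valid there is valid everywhere. It also works with $N^{2-Q}$ replaced by $N^\alpha$ for any real $\alpha\ne0,4$.

The divisibility step is an algebraic form of the classical principle that a solution of a linear equation can have a power singularity only along a characteristic hypersurface (see Hadamard [H]). Here the hypersurface is the complex zero set of $a$.

## 3. Proof of Theorem 2

The line $s\mapsto(x+se_i,\ t+\frac s2[x,e_i])$ is an integral curve of $X_i$. Differentiating $a$ twice along it gives
$$X_i^2a=4|x|^2+8\langle x,e_i\rangle^2+8|[x,e_i]|^2 .$$
Let $z_1,\dots,z_k$ be an orthonormal basis of $Z$. Then $\sum_i|[x,e_i]|^2=\sum_j|J_{z_j}x|^2$, so
$$\mathcal La=4(Q+2)\bigl(|x|^2+b(x)\bigr),\qquad b(x):=\frac2{Q+2}\sum_{j=1}^kD(x,z_j). \tag{4}$$
By (2), $R=|\nabla N|^2-\mathcal La/\bigl(4(Q+2)N^2\bigr)$. Therefore
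$$R=E-b(x)/N^2. \tag{5}$$

Write $x=|x|\xi$ and $t=|t|\theta$ with unit vectors $\xi,\theta$. Put $r=|x|^2/N^2\in[0,1]$, so that $16|t|^2/N^4=1-r^2$. Every such triple $(r,\xi,\theta)$ occurs. Formulas (3) and (5) become
$$E=(r-r^3)D(\xi,\theta),\qquad R=(r-r^3)D(\xi,\theta)-r\,b(\xi). \tag{6}$$

Let $\varepsilon=\max|D(\xi,\theta)|$ over unit $\xi,\theta$. Since $D(\xi,\theta)=-\langle(J_\theta^2+I)\xi,\xi\rangle$, we have $\varepsilon=\max_\theta\|J_\theta^2+I\|_{op}$. Hence
$$\delta(G,g)\le\varepsilon\le\sqrt m\,\delta(G,g). \tag{7}$$

The maximum of $r-r^3$ on $[0,1]$ is $2/(3\sqrt3)<1/2$, and $|b(\xi)|\le\frac{2k}{Q+2}\varepsilon\le\varepsilon$. So (6) gives
$$\sup|E|=\frac2{3\sqrt3}\,\varepsilon,\qquad \sup|R|\le\frac32\,\varepsilon .$$

For the lower bound on $R$, fix $\xi,\theta$ and cancel $b$:
$$2R\big|_{r=1/2}-R\big|_{r=1}=\tfrac34D(\xi,\theta).$$
Thus $\frac34\varepsilon\le3\sup|R|$, that is, $\sup|R|\ge\varepsilon/4$. Combining these bounds with (7) proves the theorem. ∎

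The following remarks are not needed for the proof.

**Remark (sharpness).** Take the isotropic Heisenberg group with $m=4$ and $k=1$, and rescale its vertical metric so that $J_\theta^2=-2I$ for unit $\theta$. Then $\delta(G,g)=1$, $D(\xi,\theta)=1$ and $b(\xi)=1/4$. So $R=(3r-4r^3)/4$ and $\sup|R|=1/4$. This is a multiple of the Chebyshev cubic, whose extremal points in $[0,1]$ are $1/2$ and $1$.

**Remark (Tyson's constant).** Put $\kappa=(m+2)/(Q+2)$. In our normalization, the proof in [T] gives the lower constant $2(\kappa/3)^{3/2}$ for $R$. This tends to zero along the free step two groups, but exceeds $1/4$ when $\kappa$ is near $1$. It also follows from (6): where $|D(\xi,\theta)|=\varepsilon$ we have $|R|\ge(\kappa r-r^3)\varepsilon$, and we take $r^2=\kappa/3$.

**Remark (the one-sided form).** The introduction of [T] displays the estimate for $R$ without absolute values. That version is also true. Let $M=\sup R\ge0$, and let $C$ denote constants depending only on $m,k$.

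Taking $r=1$ in (6) gives $b(\xi)\ge-M$. Averaging (6) over $\theta=z_1,\dots,z_k$ gives $r(\kappa-r^2)b(\xi)\le(1-\kappa)M$, so $b(\xi)\le CM$. Taking $r=1/2$ now gives $D(\xi,\theta)\le CM$ for all unit $\theta$. The quadratic form $D(\xi,\cdot)$ therefore has eigenvalues at most $CM$ and trace $\frac{Q+2}2b(\xi)\ge-CM$. Hence $\varepsilon\le CM$.

## 4. Proof of Theorem 3

Let $K(\lambda)$ be the ratio whose maximum defines $K$. It is positive, continuous and invariant under scaling of $\lambda$, so the maximum exists. The function $q(\lambda)=-\frac1m\operatorname{tr}A_\lambda^2$ is a positive definite quadratic form on $Z^*$. Expanding the square gives
$$\tfrac1m\|A_\lambda^2+I\|_{HS}^2=1-2q(\lambda)+K(\lambda)q(\lambda)^2. \tag{8}$$
Since $J_t=A_{g(t,\cdot)}$, the number $\delta(G,g)^2$ is the maximum of (8) over the unit sphere of the metric dual to $g$.

For any $g$, that sphere contains a $\lambda$ with $K(\lambda)=K$. There (8) equals $1-1/K+K(q(\lambda)-1/K)^2$. Hence $\delta(G,g)^2\ge1-1/K$.

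Now let $g_0$ be the vertical metric whose dual norm is given by $|\lambda|^2=Kq(\lambda)$. On its unit sphere $q=1/K$, so (8) is at most $1-2/K+K/K^2=1-1/K$.

Therefore $\delta(G)^2=\delta(G,g_0)^2=1-1/K$. The last assertion of the theorem follows because $\delta(G,g)=0$ means exactly that $(G,g)$ is of H-type. ∎

## 5. The same argument for nonlinear equations

Put $\mathcal L_\infty u=\frac12\langle\nabla|\nabla u|^2,\nabla u\rangle$. For $1<p\le\infty$, and where $\nabla u\ne0$, the $p$-Laplace equation reads
$$\sigma|\nabla u|^2\mathcal Lu+(1-\sigma)\mathcal L_\infty u=0,\qquad \sigma=\frac1{p-1}, \tag{9}$$
with $\sigma=0$ for $p=\infty$. Let $u_p=N^{(p-Q)/(p-1)}$ for $p\neq Q,\infty$, and let $u_Q=\log N$ and $u_\infty=N$. For $\eta>0$, let $a_\eta=(\eta^2+|x|^2)^2+16|t|^2$.

On H-type groups, $u_p$ solves (9) away from the origin [CDG, HH, BT], and a multiple of $a_\eta^{(2-Q)/4}$ solves the Yamabe equation [GV]. Both facts have converses.

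**Proposition 4.** *The pair $(G,g)$ is of H-type if either of the following holds on some nonempty open subset of $G\setminus\{0\}$:*

- (a) *$u_p$ solves (9), for one $p\in(1,\infty]$;*
- (b) *$v=c\,a_\eta^{(2-Q)/4}$ solves $-\mathcal Lv=v^{(Q+2)/(Q-2)}$, for some $c,\eta>0$.*

*Proof.* (a) We have $u_p=\varphi(a)$, where $\varphi'(a)$ is a nonzero constant multiple of $a^{\beta-1}$ for some $\beta\le1/4$. The chain rule turns (9) into the polynomial identity
$$a\bigl(\sigma|\nabla a|^2\mathcal La+(1-\sigma)\mathcal L_\infty a\bigr)=(1-\beta)|\nabla a|^4 .$$
By (1), $a$ divides $D^2$, which is homogeneous in $x$. Every factor of a nonzero polynomial homogeneous in $x$ is homogeneous in $x$, as one sees by comparing highest and lowest degrees. Since $a$ is not homogeneous in $x$, we get $D=0$.

(b) Here $\nabla a_\eta=4(\eta^2+|x|^2)x+16J_tx$, so (1) holds with $a_\eta$ in place of $a$. With $\gamma=(2-Q)/4$, the right side of the equation is a constant multiple of $a_\eta^{\gamma-1}$. By (2) applied to $a_\eta$, the polynomial $a_\eta$ divides $|\nabla a_\eta|^2$, and hence divides $D$. It has degree four in $x$, so $D=0$. ∎

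## References

[BT] Z. M. Balogh and J. T. Tyson, *Polar coordinates in Carnot groups*, Math. Z. 241 (2002), 697–730.

[CDG] L. Capogna, D. Danielli and N. Garofalo, *Capacitary estimates and the local behavior of solutions of nonlinear subelliptic equations*, Amer. J. Math. 118 (1996), 1153–1196.

[F] G. B. Folland, *A fundamental solution for a subelliptic operator*, Bull. Amer. Math. Soc. 79 (1973), 373–376.

[GT] N. Garofalo and J. T. Tyson, *Riesz potentials and $p$-superharmonic functions in Lie groups of Heisenberg type*, Bull. Lond. Math. Soc. 44 (2012), 353–366.

[GV] N. Garofalo and D. Vassilev, *Regularity near the characteristic set in the nonlinear Dirichlet problem and conformal geometry of sub-Laplacians on Carnot groups*, Math. Ann. 318 (2000), 453–516.

[H] J. Hadamard, *Lectures on Cauchy's Problem in Linear Partial Differential Equations*, Yale University Press, 1923.

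[HH] J. Heinonen and I. Holopainen, *Quasiregular maps on Carnot groups*, J. Geom. Anal. 7 (1997), 109–148.

[K] A. Kaplan, *Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms*, Trans. Amer. Math. Soc. 258 (1980), 147–153.

[NT] L. Nalon and J. T. Tyson, *On the H-type deviation of step two Carnot groups*, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online 2025; arXiv:2312.06076.

[T] J. T. Tyson, *Stability theorems for H-type Carnot groups*, arXiv:2208.04925 (2022). Numbering here and for [NT] follows the arXiv versions.
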